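\documentclass{article}

\usepackage{amsmath}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\Ss}{{\cal S}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}{Question}

\newcommand{\qed}{\hfill \rule{1ex}{1ex}}
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\qed\par\medskip}

\title{Sorting with a Long Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $(r,s)$-stack accepts pushes into any of its top $r$ positions and
pops from any of its top $s$ positions. We prove that the permutations
it sorts have an algebraic generating function for all $r$ and $s$,
and we give explicit equations for that function. The number of
sortable permutations of length $n$ is asymptotic to
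$C\gamma^n n^{-3/2}$, where $\sqrt{\gamma}=\sqrt r+\sqrt s+O(1)$. We
also give a sorting algorithm, and show that the set of minimal
unsortable permutations is finite only when $r=1$, $s=1$ or $r=s=2$.
This answers questions which arise from work of Atkinson in 1998 and
are posed in a recent survey by Vatter.
\end{abstract}

\section{Introduction}

Much of the theory of permutation patterns grew out of Knuth's
analysis of the stack \cite{Knu}, and out of the attempts of Even and
Itai \cite{EI}, Pratt \cite{Pra} and Tarjan \cite{Tar} to extend it to
other storage devices. Of any such device one asks three things. How
should it be operated in order to sort its input? Which patterns
prevent sorting? How many permutations of each length can be sorted?
For a stack the answers are simple because its operator never has a
real choice to make. A little more freedom can make all three
questions hard.

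In 1998 Atkinson \cite{Atk} introduced a natural way of granting such
freedom. The operator of an {\em $(r,s)$-stack} can reach some way
below the top: an item may be pushed into any of the top $r$
positions, and popped from any of the top $s$. When $r=1$ or $s=1$,
Atkinson found the generating function of the sortable permutations,
which is algebraic, and the asymptotic behaviour of its coefficients.
These cases now also fall under the theory of restricted containers
\cite{AHPSV}. For them, and for $r=s=2$, he characterised sortability
by finitely many forbidden patterns. For $r=s=2$ he also reported a
conjectured generating function.

The remaining cases are taken up in Vatter's collection of open
problems \cite[Section 5]{Vat}. He asks whether the generating
function is algebraic for all $r,s>1$ (Question 5.12), for a
derivation of the generating function for $r=s=2$ from the structure
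of the machine (Problem 5.11), and whether finitely many forbidden
patterns always suffice.

We answer all three. The generating function is always algebraic, and
its coefficients behave as $C\gamma^n n^{-3/2}$ (Theorem \ref{ALG}).
It is given by an explicit system of matrix equations (Theorem
\ref{SYSTEM}), which for $r=s=2$ collapses to a cubic. Finitely many
patterns suffice in the cases treated by Atkinson and in no others
(Theorem \ref{BASIS}). In addition we determine $\sqrt\gamma$ to
within an absolute constant, uniformly in $r$ and $s$ (Theorem
\ref{GROWTH}).

The plan of the enumeration comes from the work of Albert and Atkinson
\cite{AA} on a different generalised stack, the forkstack. There too a
permutation may be sorted in many ways. They first reduce an operation
sequence so that its profile, a Dyck path, depends only on the
permutation. They then show that the remaining ambiguity can be
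resolved with a bounded amount of information at each level of the
path, and so obtain an unambiguous context free language. Elder, Lee
and Rechnitzer \cite{ELR} used such a language to treat a stack of
depth two in series with an infinite stack. For an $(r,s)$-stack the
remaining ambiguity lies in the order of the stored items, and a
choice made at one push can have consequences much later. We deal with
this by discarding that order and recording only when each item
arrives and leaves. The bounded amount of information then describes
how an excursion of the path interacts with its surroundings.

Here is a $(2,2)$-stack sorting $25341$. The top of the stack is
written on the left.
\[
\begin{array}{r|r|l}
\mbox{Input} & \mbox{Stack} & \mbox{Output} \\ \hline
5341 & 2 & \\
341 & 25 & \\
41 & 235 & \\
1 & 2435 & \\
 & 12435 & \\
 & 435 & 12 \\
 & 45 & 123 \\
 & & 12345
\end{array}
\]
The same machine cannot sort $23451$. Before $1$ arrives the other four
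items must all be stored. The lowest of them has to be one of the first
two to arrive, so it is $2$ or $3$. It also has to be one of the last
two to leave, so it is $4$ or $5$. We shall see that every failure to
sort has an explanation of this kind.

\section{Definitions and notation}

Let $r$ and $s$ be positive integers, and put $m=\max(r,s)$. An
$(r,s)$-stack holds a list of items, whose positions are numbered from
the top. A {\em push} inserts the next input item so that fewer than
$r$ items lie above it. A {\em pop} removes an item which has fewer
than $s$ items above it, and appends it to the output. We write
$\Ss(r,s)$ for the set of permutations from which the output
$12\cdots n$ can be obtained, $u_n$ for the number of these of length
$n$, and $f=\sum_{n\geq0}u_nx^n$.

A {\em diagram} of size $n$ is a set of $n$ intervals of the line,
called {\em arches}, with $2n$ distinct ends. Only the order of the
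ends matters, so a diagram can be written as a word, with $a$ for the
left end of an arch and $\bar a$ for its right end. Its {\em profile}
is the Dyck word obtained by writing $\sigma$ for each left end and
$\tau$ for each right end. If the arches are numbered in the order of
their right ends, then the left ends spell out {\em the permutation of
the diagram}. Any way of sorting $\pi$ gives a diagram with permutation
$\pi$, whose arches are the periods that the items spend in the stack.

An arch {\em covers} the ends which lie strictly inside it, and is {\em
trivial} if it covers none. A {\em peak} is a left end followed
immediately by a right end. A diagram is {\em reduced} if each of its
peaks is a trivial arch. For instance
$3\,1\,\bar1\,4\,2\,\bar2\,\bar3\,\bar4$ is a reduced diagram with
permutation $3142$. A {\em reduction} replaces a peak $a\bar b$, where
$a\neq b$, by $\bar b a$. This does not change the permutation, and it
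does not cause any arch to cover an end that it did not cover before.

The following lemma expresses the familiar principle that output
should never be postponed. It goes back to Pratt \cite{Pra}, and is
used with arch diagrams in \cite{ABM}.

\begin{lemma}
\label{REDUCE}
Each permutation $\pi$ has exactly one reduced diagram $D(\pi)$, and
every diagram of $\pi$ can be brought to $D(\pi)$ by reductions.
\end{lemma}

\begin{proof}
Reductions move right ends to the left, so any sequence of them
terminates. In a reduced diagram, the maximal run of right ends that
contains $\bar\imath$ begins with some $\bar\jmath$ with $j\leq i$,
and is immediately preceded by $j$. Thus $\bar\imath$ belongs to the
run directly after the last of the left ends $1,\ldots,i$. This
determines the diagram from $\pi$.
\end{proof}

\section{The sorting algorithm}

It is not clear where an item should be placed when it arrives. It is
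much easier to decide which item should lie lowest of all.

\begin{definition}
Let $X$ be a set of arches of a diagram. A left end is {\em blocked}
in $X$ if at least $r$ members of $X$ cover it, and a right end is
blocked in $X$ if at least $s$ members of $X$ cover it. A member of
$X$ is {\em free} in $X$ if neither of its ends is blocked. A {\em
jam} is a non-empty set of arches in which no member is free. A
diagram is {\em clear} if it contains no jam.
\end{definition}

An arch which is free in $X$ is free in every subset of $X$ that
contains it.

\begin{proposition}
\label{JAM}
An $(r,s)$-stack can push and pop items at the times prescribed by a
diagram if and only if the diagram is clear. A permutation $\pi$ is
sortable if and only if $D(\pi)$ is clear.
\end{proposition}

\begin{proof}
The arches of a clear diagram can be listed as $a_1,\ldots,a_n$ so that
$a_i$ is free in $\{a_i,\ldots,a_n\}$. Keep the stack in such an order
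that $a_i$ is below $a_j$ whenever $i<j$. The items above $a_i$ when it
is pushed or popped are the $a_j$ with $j>i$ that cover the
corresponding end. So every operation is legal.

Conversely, given a legal sequence of operations, build a total order
on all the items as follows. When an item is pushed, insert it in the
order directly above its lower neighbour in the stack, or at the very
bottom if it has none. This order agrees with the stack at all times.
So, for any non-empty set $X$, the lowest member of $X$ is free in $X$.

Finally, reductions cannot create a jam. Hence $\pi$ has a clear
diagram if and only if $D(\pi)$ is clear.
\end{proof}

It follows that Algorithm \ref{SORT} sorts every sortable permutation,
however its choices are made, since it stops early only when the
remaining arches form a jam. If we maintain the number of remaining
arches covering each end, it takes $O(n^2)$ steps.

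\begin{algorithm}
\caption{Sorting $\pi$ with an $(r,s)$-stack}
\label{SORT}
\begin{algorithmic}
\STATE Let $X$ be the set of arches of $D(\pi)$.
\WHILE{some member of $X$ is free in $X$}
\STATE Remove one such member from $X$.
\ENDWHILE
\IF{$X$ is empty}
\STATE Follow $D(\pi)$, keeping each item below those that were removed
from $X$ after it.
\ELSE
\STATE Report that $\pi$ is unsortable.
\ENDIF
\end{algorithmic}
\end{algorithm}

Reflecting a diagram exchanges the roles of $r$ and $s$, preserves the
property of being reduced, and replaces its permutation by the reverse
complement of the inverse. That operation respects pattern
containment. So in questions about bases or enumeration we may
assume, when convenient, that $r\leq s$.

\section{Finite and infinite bases}

Suppose that $\rho$ is the pattern of a subsequence of $\pi$. The
corresponding arches of $D(\pi)$ form a diagram of $\rho$, from which
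$D(\rho)$ is obtained by reductions. So a jam of $D(\rho)$ is also a
jam of $D(\pi)$. In particular $\Ss(r,s)$ is closed under pattern
containment, and is described by its {\em basis}, the set of minimal
unsortable permutations. To find long basis elements we need only find
diagrams whose jams are all large.

\begin{lemma}
\label{LONG}
If some diagram contains a jam, and all of its jams have at least $n$
members, then the basis of $\Ss(r,s)$ has an element of length at least
$n$.
\end{lemma}

\begin{proof}
Insert a new trivial arch into every peak of the diagram. The result is
$D(\pi)$ for an unsortable $\pi$, and $\pi$ contains a basis element
$\rho$. Take a jam of $D(\rho)$, regarded as a jam of $D(\pi)$. The new
arches cover nothing, so this jam does not consist of new arches alone,
and it remains a jam when they are removed. Hence it has at least $n$
members.
\end{proof}

\begin{theorem}
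\label{BASIS}
The basis of $\Ss(r,s)$ is finite if and only if $r=1$, $s=1$ or
$r=s=2$.
\end{theorem}

\begin{proof}
Finite bases in the three listed cases were found by Atkinson
\cite{Atk}. By symmetry it remains to consider $2\leq r<s$ and
$r=s\geq3$. In each case we construct a diagram as in Lemma \ref{LONG}
for every $n>r$.

First let $2\leq r<s$. Take the diagram
\begin{gather*}
b_1\cdots b_{r-1}\;\, y_1\,y_2\;\, c_1\cdots c_{s-r}\;\, \bar y_1\;\,
\bar c_1\cdots\bar c_{s-r}\;\,
(y_3\,\bar y_2)(y_4\,\bar y_3)\cdots(y_n\,\bar y_{n-1})\\
e_1\cdots e_{s-1}\;\,\bar b_1\cdots\bar b_{r-1}\;\,
\bar e_1\cdots\bar e_{s-1}\;\,\bar y_n,
\end{gather*}
where the second line continues the first. In the set of all arches,
the blocked right ends are precisely those of the $r$ arches
$b_1,\ldots,b_{r-1},y_1$. The left end of each other arch is covered by
all the $b_i$ and at least one $y_j$, and so is blocked. Thus the whole
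diagram is a jam.

Now let $X$ be any jam. It has more than $r$ members, and the $r$ of
them which begin first must be blocked at their right ends. So these
are $b_1,\ldots,b_{r-1},y_1$. Exactly $s$ arches cover $\bar b_{r-1}$,
and $y_n$ is one of them, so $y_n\in X$. If $j\geq3$ and $y_j\in X$,
then $y_j$ must be blocked at its left end. This end is covered only by
the $b_i$ and $y_{j-1}$, so $y_{j-1}\in X$. Therefore $X$ contains
$y_1,\ldots,y_n$.

Next let $r=s\geq3$. We use arches $p_1,\ldots,p_n$ and
$q_1,\ldots,q_n$, in the diagram
\[
q_1\cdots q_r\;\,W_1W_2\cdots W_n\;\,\bar p_{n-r+1}\cdots\bar p_n,
\]
where
\[
W_j=\begin{cases}
p_j\,\bar q_j\,\bar p_{j-1}\,q_{j+r-1}&\mbox{if $2\leq j\leq n-r+1$,}\\
p_j\,\bar q_j&\mbox{otherwise.}
\end{cases}
\]
Exactly $r$ arches are open before and after each $W_j$. So each end in
a peak $p_j\bar q_j$ is covered by exactly $r$ arches, and all other
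ends are covered by fewer. The whole diagram is therefore a jam.
Moreover, a jam containing one of $p_j$ and $q_j$ contains the other,
along with every arch that passes over this peak. Those arches include
$p_{j-1}$ if $j>1$. Because $r\geq3$, they also include $q_{j+1}$ if
$j<n$. So the only jam is the whole diagram.
\end{proof}

\section{Enumeration of $\Ss(r,s)$}

By Lemma \ref{REDUCE} and Proposition \ref{JAM}, $u_n$ is the number of
clear reduced diagrams of size $n$. We have just seen that a jam may be
spread over an arbitrarily long stretch of a diagram. Nevertheless
these diagrams are generated by an unambiguous grammar, which we obtain
in three steps.
\begin{itemize}
\item
An excursion of the profile is attached to the rest of a clear diagram
by a bounded number of arches.
\item
As far as jams are concerned, there are therefore only finitely many
types of excursion.
\item
Cutting an excursion at its first return gives a grammar on these
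types, in which every type can be reached from every other.
\end{itemize}

A {\em fragment} is a Dyck word in which some letters $\sigma$ have
been paired with later letters $\tau$ to form {\em internal} arches.
Its size is half its length. The unpaired letters are its {\em loose
ends}. There are equally many of the two kinds, say $h$ of each, and we
call $h$ the {\em width}. Any stretch of consecutive ends of a diagram
whose profile is a Dyck word gives a fragment, and we say that this
fragment {\em occurs} in the diagram. An occurrence may be {\em
replaced} by any fragment of the same width: the $i$th loose end of
each kind in the new fragment takes over the partner of the $i$th loose
end of that kind in the old one.

\begin{lemma}
\label{WIDTH}
A fragment occurring in a clear diagram has width less than $m$.
\end{lemma}

\begin{proof}
Let $h$ be the width, and let $X$ consist of the arches with at least
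one end in the fragment. Exactly $h$ of them are open when the fragment
begins. As its profile is a Dyck word, every end in the fragment is
covered by at least $h$ members of $X$. If $h\geq m$ then $X$ is a jam.
\end{proof}

\begin{definition}
A fragment is {\em admissible} if it is non-empty and occurs in some
clear reduced diagram. Two admissible fragments have the same {\em
type} if they have the same width and replacing one by the other, in
any diagram, never affects whether that diagram is clear.
\end{definition}

\begin{lemma}
\label{TYPES}
There are finitely many types. The admissible fragments of width zero
are the non-empty clear reduced diagrams, and they form a single type
$T_0$.
\end{lemma}

\begin{proof}
Let $P$ be an admissible fragment. Suppose that $0\leq k\leq m$, and
that $B\subseteq A$ are sets of loose ends of $P$, which we identify
with the arches that end there. Say that a set $Z$ of internal arches
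{\em supports} $(k,A,B)$ if each member of $Z\cup B$ has an end in $P$
that is blocked in the set formed by $Z$, $A$ and $k$ further arches
passing over the whole of $P$. This condition depends only on $P$. For
each triple, record whether it is supported by the empty set, and
whether it is supported by some non-empty set. Naming the loose ends by
their kind and rank, we see from Lemma \ref{WIDTH} that there are
finitely many possible records.

Suppose that $P$ occurs in a diagram. Write a set of arches as
$Y\cup Z$, where $Z$ consists of those internal to $P$. Members of $Z$
cover no end outside $P$, so $Y$ alone decides which of those ends are
blocked. Let $A$ consist of the members of $Y$ with an end in $P$, and
let $B$ consist of the members of $A$ whose outer end is not blocked.
Let $k$ be the number of members of $Y$ passing over $P$, or $m$ if
that is smaller. Then $Y\cup Z$ is a jam exactly when it is non-empty,
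no member of $Y\setminus A$ is free in $Y$, and $Z$ supports
$(k,A,B)$. Hence fragments with the same width and record have the same
type.

The description of the admissible fragments of width zero is
immediate. If $P$ is one of them and $Y\cup Z$ is a jam, then $Y$ is
non-empty because $P$ is clear, and so $Y$ is itself a jam. Thus the
existence of a jam does not depend on which such $P$ is present.
\end{proof}

We shall need two standard facts. Consider a finite system
$F_i=x\,\Phi_i(F_1,\ldots,F_k)$, where the $\Phi_i$ are polynomials
with non-negative integer coefficients. It has a unique solution in
power series, and these series are algebraic \cite{ChS}. Suppose also
that the system is non-linear, that the directed graph with an edge
$i\to j$ whenever $F_j$ appears in $\Phi_i$ is strongly connected, and
that all but finitely many coefficients of each $F_i$ are positive.
Then, by the theorem of Drmota, Lalley and Woods \cite[Section
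VII.6.3]{FS}, there are positive constants $C_i$ and $\gamma$ such that
the coefficient of $x^n$ in $F_i$ is asymptotic to
$C_i\gamma^nn^{-3/2}$.

\begin{theorem}
\label{ALG}
For all $r$ and $s$ the generating function of $\Ss(r,s)$ is algebraic.
Moreover
\[
u_n\sim C\,\gamma^n\,n^{-3/2}
\]
for some positive constants $C=C(r,s)$ and $\gamma=\gamma(r,s)$.
\end{theorem}

\begin{proof}
Let $P$ be admissible, and let $P'$ be a non-empty fragment occurring
within it. Then $P'$ is admissible. Form $Q$ from $P$ by replacing $P'$
with a fragment $Q'$ of the same type. We claim that $Q$ is admissible
and has the same type as $P$. The order of the loose ends of each kind
is preserved, so in any diagram replacing $P$ by $Q$ is the same as
replacing $P'$ by $Q'$. This does not affect clearness. It also takes
reduced diagrams to reduced diagrams, since an admissible fragment
begins with $\sigma$, ends with $\tau$, and has only trivial arches as
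peaks. The claim follows.

Cutting its profile at the first return writes an admissible fragment
uniquely as
\[
P=\sigma\,P'\,\tau\,P'',
\]
where each of $P'$ and $P''$ is admissible or empty. To recover $P$
from $P'$ and $P''$ we need only the {\em wiring} $\omega$, which says
how the two displayed letters and the loose ends of $P'$ and $P''$ are
paired among themselves. Give the empty fragment a type of its own. For
each type $T$ of admissible fragments, let $R(T)$ be the set of triples
$(\omega,T',T'')$ which arise as the wiring and the types of the two
parts of a member of $T$. This set is finite by Lemmas \ref{WIDTH} and
\ref{TYPES}. By the claim, if $(\omega,T',T'')\in R(T)$ then {\em any}
members of $T'$ and $T''$, wired by $\omega$, give a member of $T$. So
we have an unambiguous grammar, and the generating functions of the
types satisfy
\[
F_T=x\sum_{(\omega,T',T'')\in R(T)}F_{T'}F_{T''},
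\]
where the empty type contributes the factor $1$. Since $f=1+F_{T_0}$,
the series $f$ is algebraic.

The system is non-linear, since $F_{T_0}^2$ appears in the equation for
$F_{T_0}$. For the other conditions, regard the letters of a profile as
brackets. Repeated cutting of a fragment produces, among its parts, the
fragment lying between any two matching brackets.

Take $P$ of type $T$ and width $h$, and a clear reduced diagram in
which it occurs. Delete all the arches with no end in $P$. What remains
has the form $\sigma^hP\tau^h$, and is clear and reduced. So $T$ can be
reached from $T_0$. In the other direction, a peak of $P$ is a fragment
of type $T_0$. Replacing it by $k\geq2$ nested arches gives, by the
claim, another member of $T$. This member has a fragment of type $T_0$
between matching brackets, so $T_0$ can be reached from $T$. As $k$ is
arbitrary, we also see that $T$ has members of every sufficiently large
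size. The asymptotic formula follows.
\end{proof}

\section{Explicit equations for $\Ss(r,s)$}

Listing the types would be a laborious way to compute $f$. We can avoid
it by restoring the stack, but allowing neighbouring items in it to be
tied. With suitable signs, all the ways of processing a clear diagram
then have total weight $1$. The cancellation is in the spirit of that
used by Cartier and Foata \cite{CF} to count words up to commutation.

A stack with ties is described by a composition
$\beta=(b_1,\ldots,b_k)$, which lists the sizes of its layers from the
top down. The {\em depth} of the $i$th layer is $b_1+\cdots+b_i$. Let
$\beta^{(i)}$ be obtained by lowering $b_i$ by one, and deleting it if
it becomes zero. Put $w(1)=1$, and $w(b)=-b$ for $b\geq2$. For
compositions $\alpha$ of $h$ and $\beta$ of $h+1$ define
\[
U_h(\alpha,\beta)=
\sum_{\substack{i\,:\;\beta^{(i)}=\alpha\\ b_1+\cdots+b_i\leq r}}1,
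\qquad\qquad
V_h(\beta,\alpha)=
\sum_{\substack{i\,:\;\beta^{(i)}=\alpha\\ b_1+\cdots+b_i\leq s}}w(b_i).
\]
There is one composition of $0$, namely the empty one. We shall show
that the matrices $U_h$ and $V_h$ describe a push and a pop.

A {\em partial diagram} $E$ is an initial part of the word of a
diagram. Its arches are {\em closed} or {\em open} according as their
right ends have or have not appeared. An open arch covers everything
after its left end. Given a set $Y$ of open arches, say that a set $Z$
of closed arches is {\em held} by $Y$ if no member of $Z$ is free in
$Y\cup Z$. A union of held sets is held, so there is a largest one,
$J(Y)$, and it increases with $Y$. Call a member of $Y$ {\em movable
in} $Y$ if its left end is not blocked in $Y\cup J(Y)$. It is then
movable in every subset of $Y$ that contains it.

\begin{definition}
A {\em layering} of $E$ is an ordered partition $(B_1,\ldots,B_k)$ of
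its open arches into non-empty sets. It is {\em valid} if
$J(\emptyset)=\emptyset$ and, for each $i$, all members of $B_i$ are
movable in $B_1\cup\cdots\cup B_i$. The row vector $v_E$ has as its
entry at $\alpha$ the number of valid layerings whose sequence of
sizes is $\alpha$.
\end{definition}

If $E$ is a complete diagram then $v_E$ is a scalar, equal to $1$ if
$E$ is clear and to $0$ otherwise.

\begin{proposition}
\label{STEP}
Appending a trivial arch to $E$ does not change $v_E$. If $E$ has $h$
open arches and $z$ is a new arch, then $v_{Ez}=v_EU_h$. If $E$ has
$h+1$ open arches then, summing over those arches,
\[
\sum_z v_{E\bar z}=v_EV_h.
\]
\end{proposition}

\begin{proof}
An appended trivial arch covers nothing, and is covered by no closed
arch. So it affects neither movability nor $J(\emptyset)$.

A new open arch $z$ also covers nothing, and its left end is covered by
the other open arches and no more. So a layering of $Ez$ is valid if
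and only if the layer of $z$ has depth at most $r$ and deleting $z$
leaves a valid layering of $E$. This gives the second statement.

For the third, fix an open arch $z$ of $E$, and let $J'$ denote the
function $J$ of $E\bar z$. Say that a set $Y$ of open arches of
$E\bar z$ {\em releases} $z$ if $|Y|<s$ and, in $E$, the arch $z$ is
movable in $Y\cup\{z\}$. Consider the sets held by $Y$ in $E\bar z$.
Those which omit $z$ are the sets held by $Y$ in $E$. Those which
contain $z$ are the sets $Z\cup\{z\}$ for which $Z$ is held by
$Y\cup\{z\}$ in $E$ and some end of $z$ is blocked in $Y\cup Z$. The
members of $Y\cup Z$ covering $\bar z$ are precisely those of $Y$.
Therefore
\begin{equation}
\label{JPRIME}
J'(Y)=\begin{cases}
J(Y)&\mbox{if $Y$ releases $z$,}\\
J(Y\cup\{z\})\cup\{z\}&\mbox{otherwise.}
\end{cases}
\end{equation}

Let $L=(B_1,\ldots,B_k)$ be a layering of $E\bar z$, and put
$Y_i=B_1\cup\cdots\cup B_i$, with $Y_0=\emptyset$. The layerings of $E$
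which give $L$ when $z$ is deleted are of two kinds. In $L_i^+$, for
$0\leq i\leq k$, the arch $z$ forms a layer of its own after the first
$i$ layers. In $L_i^-$, for $1\leq i\leq k$, it is added to $B_i$. Call
one of these {\em good} if it is valid and the layer of $z$ has depth
at most $s$. We claim that the number of good $L_i^+$ minus the number
of good $L_i^-$ is $1$ if $L$ is valid, and $0$ otherwise.

For $0\leq i\leq k$, put $c_i=1$ if the following conditions hold in
$E$, and $c_i=0$ if not:
\begin{itemize}
\item $J(\emptyset)=\emptyset$;
\item for $j\leq i$ the members of $B_j$ are movable in $Y_j$;
\item for $j>i$ the members of $B_j$ are movable in $Y_j\cup\{z\}$.
\end{itemize}
Then $L_i^+$ is good if and only if $Y_i$ releases $z$ and $c_i=1$,
while $L_i^-$ is good if and only if $Y_i$ releases $z$ and
$c_{i-1}=1$. If no $Y_i$ releases $z$ then nothing is good, and $L$ is
not valid because $z\in J'(\emptyset)$. Otherwise, since subsets of
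releasing sets are releasing, the $Y_i$ which release $z$ are
$Y_0,\ldots,Y_q$ for some $q$. The difference in question is then
\[
(c_0+\cdots+c_q)-(c_0+\cdots+c_{q-1})=c_q,
\]
and by (\ref{JPRIME}) we have $c_q=1$ exactly when $L$ is valid. This
proves the claim.

Now sum over $z$, and over all $L$ with sizes $\alpha$. In a valid
layering of $E$ with sizes $\beta$, there are $b_i$ ways to choose $z$
from the $i$th layer, and the sign is positive only when $b_i=1$. So
that layering contributes $V_h(\beta,\alpha)$.
\end{proof}

\begin{theorem}
\label{SYSTEM}
For $0\leq h\leq m$ let $G_h$ be a square matrix of power series,
indexed by the compositions of $h$. The equations
\begin{gather}
G_h=I+x\bigl(I+U_h(G_{h+1}-I)V_h\bigr)G_h\qquad(0\leq h<m),
\label{RETURN}\\
G_m\bigl((\alpha,a),(\beta,b)\bigr)=
\begin{cases}G_{m-a}(\alpha,\beta)&\mbox{if $a=b$,}\\
0&\mbox{otherwise,}\end{cases}
\label{CLOSE}
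\end{gather}
in which $a$ and $b$ denote the last parts of two compositions of $m$,
have a unique solution. The generating function of $\Ss(r,s)$ is $G_0$.
\end{theorem}

\begin{proof}
The equations determine each coefficient from earlier ones, so there is
at most one solution. Read a Dyck word $W$ as a path starting at height
$h$. Replace each of its peaks $\sigma\tau$ by an identity matrix, each
other step from height $j$ to $j+1$ by $U_j$, and each other step from
$j+1$ to $j$ by $V_j$. Let $M_h(W)$ be the product. A reduced diagram
with profile $W$ is built by putting a trivial arch at each peak and
closing an arbitrary open arch at each other $\tau$. So, by Proposition
\ref{STEP}, $M_0(W)$ is the number of clear reduced diagrams with
profile $W$.

Put $G_h=\sum_Wx^{|W|/2}M_h(W)$, so that $G_0=f$. Equation
(\ref{RETURN}) is the decomposition $W=\sigma W'\tau W''$, with the
case of empty $W'$ taken separately. In a path starting at height $m$,
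each step relates a composition of some $j\geq m$ to a composition of
$j+1$. The last layer of the latter has depth greater than both $r$ and
$s$, so it is never the one altered. The depths of the other layers do
not involve it. Removing this layer throughout gives (\ref{CLOSE}).
\end{proof}

Take $r=s=2$, and list the compositions of $2$ as $(1,1)$, $(2)$.
Writing $g$ for the scalar $G_1$, we have
\[
U_0=V_0=1,\qquad U_1=\begin{pmatrix}2&1\end{pmatrix},\qquad
V_1=\begin{pmatrix}2\\-2\end{pmatrix},\qquad
G_2=\begin{pmatrix}g&0\\0&f\end{pmatrix}.
\]
The system becomes
\[
f=1+xgf,\qquad g=1+x(4g-2f-1)g.
\]
Substituting $g=(f-1)/(xf)$ completes the derivation requested in
\cite[Problem 5.11]{Vat}.

\begin{corollary}
The generating function of $\Ss(2,2)$ satisfies
\[
2xf^3-(2x+3)f^2+(7-x)f-4=0.
\]
\end{corollary}

The coefficients of $f$ begin
\[
1,\;1,\;2,\;6,\;24,\;116,\;628,\;3636,\;\ldots
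\]
The discriminant of the cubic is $(1-3x)(9-95x+208x^2-4x^3)$. The
radius of convergence is a root of this polynomial, and is at most
$1/4$ because the machine can imitate an ordinary stack. Only one root
qualifies, and it gives $\gamma(2,2)\approx7.469$. For $\Ss(2,3)$,
which is not finitely based, Theorem \ref{SYSTEM} gives
\[
1,\;1,\;2,\;6,\;24,\;120,\;708,\;4680,\;\ldots
\]

\section{The growth rate of $\Ss(r,s)$}

An item can be pushed in $r$ ways and popped in $s$, so one might
expect $\gamma(r,s)$ to be of order $rs$. In fact so many operation
sequences have the same effect that it is only of order $r+s$.
Throughout this section we assume that $r\leq s$, and put $d=s-r$. The
upper bound comes from a random procedure which has a fair chance of
guessing any clear diagram from its profile.

\begin{lemma}
\label{UPPER}
Let $t$ be a positive integer and put $\Lambda=(t+r-1)(t+s-1)/t$. At
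most $\Lambda^n$ clear diagrams of size $n$ have any one profile.
\end{lemma}

\begin{proof}
Read the profile from left to right, keeping each open arch either in
a {\em pool} or in a {\em reserve}. Initially the pool contains $t+s-2$
dummies, in some order of age, all older than any real arch.
\begin{itemize}
\item
At a letter $\sigma$, add the new arch to the pool. Choose uniformly
one of the $t+r-1$ oldest members of the pool, that is, any but the $d$
youngest, and move it to the reserve.
\item
At a letter $\tau$, return to the pool the item that was moved at the
matching bracket $\sigma$. Choose uniformly one of the $t+s-1$ members
of the pool, close it and remove it. If it is a dummy, give up.
\end{itemize}
It is enough to show that each clear diagram $D$ with the given profile
is produced with probability at least $\Lambda^{-n}$.

Fix a way for an $(r,s)$-stack to follow $D$. Consider the stack just
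after a letter $\sigma$, and let $W$ be the Dyck word between this
letter and its matching bracket. An item in position $s$ or deeper is
not popped during $W$. Indeed, since $r\leq s$, all the operations of
$W$ take place above it, and whenever a pop is due it is in position
$s+1$ or deeper. On the other hand, the $j$th youngest item in the
stack has at most $j-1$ younger and $r-1$ older items above it. So the
$d$ youngest items (or all the items, if there are fewer) lie in the
top $s-1$ positions. It follows that, apart from these, at most
$s-1-d=r-1$ of the items now in the stack are popped during $W$.

Suppose that the procedure has agreed with $D$ so far. Each candidate
for the reserve has $d$ younger members of the pool, so at most $r-1$
candidates are closed by $D$ during $W$. With probability at least
$t/(t+r-1)$ we choose none of those. Provided that all such choices
succeed, the arch that $D$ closes at a letter $\tau$ is always in the
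pool, and it is selected with probability $1/(t+s-1)$. Multiplying
these conditional probabilities gives the result.
\end{proof}

For the lower bound a single profile will do.

\begin{lemma}
\label{LOWER}
The growth rate $\gamma(r,s)$ is at least the largest eigenvalue of the
symmetric tridiagonal matrix $H$, indexed by $0,\ldots,r-1$, with
entries
\[
H_{i,i}=2i+d+1,\qquad H_{i-1,i}=H_{i,i-1}=\sqrt{i(i+d)}.
\]
\end{lemma}

\begin{proof}
For $n\geq s$ and $0\leq i\leq r$, let $N_n(i)$ count the clear
diagrams with profile $\sigma^n\tau^n$ in which no arch joins one of
the first $i$ left ends to one of the last $i+d$ right ends. Inserting
a trivial arch at the peak shows that $u_{n+1}\geq N_n(0)$, and nested
arches show that $N_n(0)\geq1$.

With this profile, the arches which are free in the whole diagram are
those joining one of the first $r$ left ends to one of the last $s$
right ends. So $N_n(r)=0$. Also, such an arch lies in no jam, so
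deleting or inserting one does not affect clearness.

Let $i<r$ and $n\geq s+2$. In a diagram counted by $N_n(i)$, delete the
arches which join the first $i+1$ left ends to the last $i+d+1$ right
ends. Each must use the $(i+1)$st left end or the $(i+d+1)$st right end
counted from the right. So there are none; or there is one, placed in
one of $2i+d+1$ ways; or there are two, placed in one of $i(i+d)$ ways.
Hence
\[
N_n(i)=N_n(i+1)+(2i+d+1)N_{n-1}(i)+i(i+d)N_{n-2}(i-1),
\]
the last term being absent when $i=0$. Thus increasing $\ell$ by one
multiplies the vector $(N_{\ell+i}(i))_{0\leq i<r}$ by a fixed
primitive non-negative matrix, which is conjugate to $H$ by a diagonal
matrix. The Perron--Frobenius theorem completes the proof.
\end{proof}

\begin{theorem}
\label{GROWTH}
For all $r$ and $s$,
\[
\sqrt r+\sqrt s-3\;\leq\;\sqrt{\gamma(r,s)}\;\leq\;\sqrt r+\sqrt s+1.
\]
In particular $\gamma(r,r)\sim4r$ as $r\to\infty$.
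\end{theorem}

\begin{proof}
Put $S=\sqrt r+\sqrt s$. In Lemma \ref{UPPER} take
$t=\lfloor\sqrt{(r-1)(s-1)}\rfloor+1$. Then
\[
\Lambda=t+r+s-2+\frac{(r-1)(s-1)}{t}
\leq r+s-1+2\sqrt{(r-1)(s-1)}\leq S^2.
\]
A reduced diagram is determined by its profile together with the
diagram left when its trivial arches are deleted. So a profile of
length $2n$ with $k$ peaks belongs to at most $S^{2(n-k)}$ clear
reduced diagrams. The number of such profiles is the Narayana number
$\frac1n\binom nk\binom n{k-1}$, which is at most $\binom nk^2$.
Therefore
\[
u_n\leq\sum_k\binom nk^2S^{2(n-k)}\leq(1+S)^{2n},
\]
and this gives the upper bound.

For the lower bound put $k=\lceil\sqrt r\,\rceil$, and take the
Rayleigh quotient of $H$ at the vector which is $1$ in its last $k$
coordinates and $0$ elsewhere. The $k$ diagonal entries involved have
mean $r+s-k$. Each off-diagonal entry involved is at least
\[
\sqrt{(r-k+1)(s-k+1)}\geq\sqrt{rs}\,\Bigl(1-\frac{k-1}{r}\Bigr)
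\geq\sqrt{rs}\,\Bigl(1-\frac1{\sqrt r}\Bigr).
\]
There are $2(k-1)$ of these, and $(k-1)/k\geq1-1/\sqrt r$. So Lemma
\ref{LOWER} gives
\[
\gamma(r,s)\geq r+s-k+2\sqrt{rs}\,\Bigl(1-\frac1{\sqrt r}\Bigr)^2
\geq S^2-k-4\sqrt s\geq S^2-4S.
\]
When $S\geq9/2$ this is at least $(S-3)^2$. When $S<9/2$ the required
bound follows from $\gamma(r,s)\geq\gamma(1,1)=4$.
\end{proof}

So a large total reach $r+s$ is worth about twice as much, measured by
the growth rate, when it is shared equally between pushes and pops as
when it is spent on just one of them. Our bounds do not identify the
next term in the growth rate, even in the balanced case.

\begin{question}
Does $\sqrt{\gamma(r,r)}-2\sqrt r$ converge as $r\to\infty$, and if so,
to what limit?
\end{question}

\end{document}
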